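# Link invariants of the Chern–Simons–Wong model to all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We sum the perturbative series of the classical $SU(N)$ Chern–Simons–Wong model for an arbitrary link. When the charges are spread over tubes of unit radius and total length $\ell$, the series converges if coupling times charge is below a constant multiple of $\ell^{-4/3}$. In this range it defines an analytic function of the charges whose critical points are exactly the solutions of the nonlinear field equations, and whose critical values give their actions. No linking number has to vanish, and the exponent $4/3$ is optimal for this correspondence. The first non-vanishing term, at whatever order it occurs, is an explicit combination of Milnor invariants. At second order this covers both four-component links and the Whitehead link. For $SU(2)$ we also determine, from the graph of linking numbers, when non-Abelian solutions exist at weak coupling.

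## I. Introduction

Chern–Simons (CS) theory has been a standard source of link invariants since Witten obtained the Jones polynomial from Wilson loops [1]. Leal [2] observed that the classical theory also produces invariants. He coupled the CS field to Wong particles [3] moving on closed curves $\gamma_1,\dots,\gamma_n$ and solved the resulting Chern–Simons–Wong (CSW) equations by a Biot–Savart recursion in the coupling $\Lambda$. This gives

$$S_{CS}=\frac{\Lambda}{2}\sum_{p\ge0}\Lambda^pS^{(p)},\tag{1}$$

where $S^{(0)}$ and $S^{(1)}$ contain the Gauss linking number and Milnor's triple invariant [4]. Díaz and Leal [5] wrote the formal series as a sum over trees, subject to consistency conditions. Anda, Fuenmayor, Leal and Contreras [6] computed $S^{(2)}$ and argued from particular configurations that it detects a four-component link. They proposed that it also detects the Whitehead link, and that the higher orders are related to Milnor invariants.

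Tree diagrams of the same kind occur in the quantum theory. Rozansky [7] conjectured, for $SU(2)$, that their first non-vanishing sum is a generating function of Milnor invariants, and checked this for lengths three and four. He also matched its stationary points with flat connections at leading order [7,8]. Habegger and Masbaum [9] proved the counterpart of the conjecture for the Kontsevich integral. Related results exist for configuration space integrals [10] and for nilpotent gauge groups [11].

These works treat formal series or finitely many terms. They leave open whether the series converges, whether it finds every solution, and what happens when the consistency conditions fail for the chosen charges. Our goal is to answer these questions. We spread the charges $K_i$ over tubes of unit radius and total length $\ell$, and prove the following.

**(A)** There is an $\varepsilon>0$, independent of the link and of $n$, such that (1) converges whenever

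$$|\Lambda|\max_i|K_i|<\varepsilon\,\ell^{-4/3}.\tag{2}$$

**(B)** In the range (2), the recursion defines an analytic function $W$ on the product of the adjoint orbits of the $\Lambda K_i/2$. Its critical points, modulo conjugation, are in bijection with the gauge classes of *all* CSW solutions. The action of a solution is $-W/\Lambda$, and is a link invariant once a framing term is removed. The exponent $4/3$ in this statement cannot be lowered.

**(C)** Suppose the Milnor invariants of length at most $p+1$ vanish. Apart from the framing term, $S^{(q)}=0$ for $q<p$, and

$$S^{(p)}=-\frac{p+1}{2^p(p+2)}\sum_{i_1,\dots,i_{p+2}}\bar\mu(i_1\dots i_{p+2})\operatorname{Tr}\big(I_{i_1}\cdots I_{i_{p+2}}\big).\tag{3}$$

Here $I_i$ is the charge at a base point of $\gamma_i$, and indices may repeat.

**(D)** For $SU(2)$, non-Abelian solutions exist at weak coupling for every choice of nonzero charges if and only if the graph of nonzero linking numbers is disconnected. They are absent at weak coupling, uniformly on compact sets of nonzero charges, if and only if this graph is a tree.

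The form of (3) is the one anticipated in [7], and we prove it for the classical model and every $N$. To our knowledge (A), (B) and (D) are new.

Section II sets up the model and proves (A). Section III constructs $W$ and identifies its critical points. Section IV gives the topological interpretation and completes the proofs of (B), (C) and (D). Section V contains the conclusions.

## II. Chern–Simons–Wong: a convergent perturbative approach

We follow the normalizations of [6] and write $\langle X,Y\rangle=-2\operatorname{Tr}XY$. The action is $S=S_{CS}+S_{int}$, with

$$\Lambda S_{CS}=\operatorname{cs}(A)=\int\Big(\tfrac12\langle A,dA\rangle+\tfrac16\langle A,[A,A]\rangle\Big),\qquad \Lambda S_{int}=-\sum_i\int\omega_i\wedge\langle\alpha_i,B_i\rangle .$$

Here $B_i=g_i^{-1}dg_i+g_i^{-1}Ag_i$, where $g_i$ is the $SU(N)$-valued internal variable, and $\alpha_i=\Lambda I_i/2$. The tuple $\alpha=(\alpha_1,\dots,\alpha_n)$ lies in the product $\mathcal O$ of the adjoint orbits of the $\Lambda K_i/2$. We put $|\alpha|=\max_i|\alpha_i|$.

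For point particles, $\omega_i$ is the delta two-form of $\gamma_i$ and the self-fields are singular. We regularize as follows. Choose the unit of length so that the normal tubes of radius 2 about the smooth curves are embedded and disjoint. The curvature is then at most $1/2$, and the lengths satisfy $\ell_i\ge4\pi$. Set $\ell=\sum\ell_i$ and $\kappa=\ell^{4/3}$.

Take an orthonormal normal frame that twists at a constant rate of at most $\pi/\ell_i$. It gives positively oriented coordinates $(u,s)$ on the unit tube $\mathcal N_i$, where $u\in\mathbb R^2$ and $s$ is arclength on the core. The Jacobian matrix and its inverse are bounded by absolute constants. Let $f_i$ be the linking number of $\gamma_i$ with a parallel $u=\mathrm{const}$. We set

$$\omega_i=\chi(|u|)\,du^1\wedge du^2,$$

where $\chi\geq0$ is a fixed smooth bump of unit integral supported in $|u|<1$. Constants $C$ and $\varepsilon$ depend only on $N$ and $\chi$.

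By a *solution* we mean smooth fields satisfying

$$F_A=J:=\sum_ig_i\alpha_ig_i^{-1}\,\omega_i,\qquad [B_i,\alpha_i]=0\ \text{ on }\mathcal N_i.\tag{4}$$

The $s$ component of the second equation is Wong's equation. Its transverse components say that each tube carries a single charge.

It is convenient to express $g_i$ through $A$. Solve $dh_i=h_iA$ along $\gamma_i$ with $h_i(0)=1$, and write $h_i(\ell_i)=e^{\beta_i}$. Define

$$g_i(0,s)=h_i(s)^{-1}e^{s\beta_i/\ell_i},\tag{5}$$

which is smooth and periodic, and extend it to the tube by radial parallel transport. Then $u^aB_{i,a}=0$, and $B_{i,s}=\beta_i/\ell_i$ on the core. Let $R=F_A-J$ be the defect in the field equation. Since $\omega_i$ has no $ds$ component, the radial gauge formula gives

$$B_{i,s}=\frac{\beta_i}{\ell_i}+r_i,\qquad r_i(u,s)=\int_0^1u^a\,(g_i^{-1}Rg_i)_{as}(tu,s)\,dt.\tag{6}$$

If $R=0$, the transverse components are determined as well:

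$$B_i=\beta_i\frac{ds}{\ell_i}+\alpha_i\,\psi(|u|)\frac{d\vartheta}{2\pi}.\tag{7}$$

Here $\vartheta$ is the polar angle of $u$, and $\psi$ is the integral of $\chi$ over the disc of radius $|u|$.

For a solution, $h_i(\ell_i)$ commutes with $\alpha_i$. The centralizer of $\alpha_i$ is connected, so $\beta_i$ can be chosen to commute with $\alpha_i$ too. Thus (7) is a normal form for solutions.

In particular, a solution is flat outside the tubes and has meridian holonomies conjugate to $e^{\alpha_i}$. Conversely, for small $\alpha_i$, such a flat connection can be filled in by (7). The filling is unique up to gauge, because $\alpha_i$ is the principal logarithm of the meridian holonomy. This is the usual identification of solutions with representations of the link group having prescribed meridian classes.

We now solve the recursion. Identify two-forms with vector fields and let $P=\operatorname{curl}(-\Delta)^{-1}$ be the Biot–Savart operator. For arbitrary $\alpha$, consider

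$$A=P\Big(J(\alpha,A)-\tfrac12[A,A]\Big),\tag{8}$$

with $J$ built from (5) and the principal logarithm $\beta_i$. Leal's recursion, regularized on the tubes, is the expansion of the same equation with the factor $e^{s\beta_i/\ell_i}$ omitted from (5). We treat both versions.

Define

$$Q\varphi(x)=\int\frac{\varphi(y)}{|x-y|^2}\,d^3y,\qquad w=Q1_{\mathcal N},\qquad \|A\|=\sup\frac{|A|}{w},$$

where $\mathcal N=\bigcup\mathcal N_i$. The estimates we need are

$$w\le C\ell^{1/3},\qquad Qw\le C\ell^{2/3},\qquad Q(w^2)\le C\ell^{2/3}w.\tag{9}$$

The first two follow by comparing $\mathcal N$ with a ball of the same volume $\pi\ell$, since $Qw=C\int_{\mathcal N}|x-y|^{-1}d^3y$. For the third, use

$$\frac1{|x-y|^2|y-z|^2}\le\frac2{|x-z|^2}\Big(\frac1{|x-y|^2}+\frac1{|y-z|^2}\Big).$$

Multiplying by $w(y)$ and integrating over $y\in\mathbb R^3$ and $z\in\mathcal N$ gives $Q(w^2)\le4(\sup Qw)\,w$. The first estimate is the volume argument behind the four-thirds law for thick knots [12]. The third is a standard device for nonlinear integral equations [13].

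We work with continuous $\mathfrak{sl}_N(\mathbb C)$-valued fields of finite norm and allow complex $\alpha$. By (9), the integral of $|A|$ over all the cores, or over any radial segment, is at most $C\kappa\|A\|$. When this is small, the ordered exponentials and their logarithms are holomorphic in $A$, and

$$\sum_i|\beta_i|\le C\kappa\|A\|,\qquad |g_i(A)-g_i(A')|\le C\kappa\|A-A'\|.\tag{10}$$

Since $|P\eta|\le CQ|\eta|$, we also have

$$\|PJ\|\le C_0|\alpha|,\qquad \|P[A,A']\|\le C\ell^{2/3}\|A\|\,\|A'\|.$$

For $|\alpha|<\varepsilon/\kappa$ and $\varepsilon$ small, the right side of (8) therefore preserves the ball $\|A\|\le2C_0|\alpha|$. On the larger ball $\|A\|\le 2C_0\varepsilon/\kappa$ it is a holomorphic contraction with constant $C\varepsilon\le1/2$. Its unique fixed point $A(\alpha)$ is holomorphic, is equivariant under conjugation, and is $\mathfrak{su}(N)$-valued for $\mathfrak{su}(N)$-valued $\alpha$. Differentiating (8) gives

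$$\|A\|\le2C_0|\alpha|,\qquad \|\delta A\|\le C|\delta\alpha|.\tag{11}$$

The field $A(\alpha)$ is smooth, because $P$ gains one derivative in Hölder spaces and parallel transport loses none. Far from the tubes, rescaled interior estimates give $\nabla^jA=O(|x|^{-2-j})$. These bounds are locally uniform in $\alpha$, so $A(\alpha)$ is also holomorphic in every local $C^j$ norm.

By (8), $A$ is transverse and $R$ is longitudinal in the $L^2$ Helmholtz decomposition. Hence

$$\operatorname{cs}(A)=\tfrac12\int\langle A,J\rangle-\tfrac1{12}\int\langle A,[A,A]\rangle ,\tag{12}$$

which is holomorphic in $\alpha$.

The contraction argument and (12) apply equally to Leal's version, whose fixed point we call $\tilde A(\alpha)$. The series (1) is the Taylor series of $\Lambda^{-1}\operatorname{cs}(\tilde A(\Lambda I/2))$, so it converges in the range (2). This proves (A).

To compare the two versions, put

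$$Z_i=[\alpha_i,\beta_i],\qquad Z=\sum_i|Z_i|,$$

evaluated at $A(\alpha)$. The two currents differ there by at most $CZ$. The contraction property and (12) then give

$$\|A-\tilde A\|\le CZ,\qquad \operatorname{cs}(A)-\operatorname{cs}(\tilde A)=O(|\alpha|Z).\tag{13}$$

## III. Effective action and consistency conditions

The field $A(\alpha)$ need not solve (4). We will show that the infinite sequence of consistency conditions sums to the finite system $Z_i=0$, and that this system is variational. The method is a Lyapunov–Schmidt reduction.

We first bound the defect. The Bianchi identity and (6) give

$$dR+[A,R]=-d_AJ=\sum_ig_i\Big(\frac{Z_i}{\ell_i}+[\alpha_i,r_i]\Big)g_i^{-1}\,ds\wedge\omega_i .$$

The defect is longitudinal and is $O(|x|^{-3})$. Thus $\|R\|<\infty$ and $|R|\le CQ|\operatorname{div}R|$. Also $|r_i|\le C\ell^{1/3}\|R\|$ by (6) and (9). It follows that

$$\|R\|\le CZ+C\big(\ell^{2/3}+\ell^{1/3}\big)|\alpha|\,\|R\|.$$

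Absorbing the last term, we obtain

$$\|R\|\le CZ,\qquad \sum_i\int|r_i|\,\omega_i\wedge ds\le C\kappa Z.\tag{14}$$

If $Z=0$, then $R=0$, and (7) shows that (4) holds. Conversely, (4) on the cores gives $Z=0$. So $A(\alpha)$ is a solution exactly when $Z=0$, and by (13) it then coincides with the sum of Leal's recursion.

Define the effective action by evaluating $-\Lambda S$ on $A(\alpha)$:

$$W(\alpha)=\sum_i\int\omega_i\wedge\langle\alpha_i,B_i\rangle-\operatorname{cs}(A(\alpha)).\tag{15}$$

It is holomorphic for $|\alpha|<\varepsilon/\kappa$ and invariant under simultaneous conjugation.

To vary it, let $\zeta_i=g_i^{-1}\delta g_i$, so that $\delta B_i=g_i^{-1}\delta A\,g_i+d\zeta_i+[B_i,\zeta_i]$. The term $d\zeta_i$ integrates to zero, since $\zeta_i$ is single valued and $\omega_i$ is closed. The terms containing $\delta A$ add up to $-\int\langle R,\delta A\rangle$, which vanishes because $\delta A$ is transverse. Using (6), what remains is

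$$\delta W=\sum_i\langle\beta_i,\delta\alpha_i\rangle+\sum_i\int\Big(\langle\delta\alpha_i,r_i\rangle+\Big\langle\frac{Z_i}{\ell_i}+[\alpha_i,r_i],\zeta_i\Big\rangle\Big)\,\omega_i\wedge ds .$$

By (10) and (11), $|\zeta_i|\le C\kappa|\delta\alpha|$. Combining this with (14) and $\kappa|\alpha|<\varepsilon$ gives the central estimate,

$$\Big|\,\delta W-\sum_i\langle\beta_i,\delta\alpha_i\rangle\Big|\le C\kappa\,Z\,|\delta\alpha|.\tag{16}$$

Now restrict $W$ to $\mathcal O$. Tangent vectors have the form $\delta\alpha_i=[\xi_i,\alpha_i]$, and for these $\langle\beta_i,\delta\alpha_i\rangle=\langle\xi_i,Z_i\rangle$. If $Z=0$, (16) shows that $\alpha$ is critical. If $Z\ne0$, choose $\xi_i=Z_i/|Z_i|$, with $\xi_i=0$ when $Z_i=0$. Then

$$\delta W\ge(1-C\kappa|\alpha|)\,Z>0 .$$

The critical points of $W|_{\mathcal O}$ are therefore precisely the $\alpha$ for which $A(\alpha)$ solves (4).

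At such a point, $S=-W/\Lambda$ and $\Lambda S_{int}=-\sum\langle\alpha_i,\beta_i\rangle$. Moreover, (16) becomes $\delta W=\sum\langle\beta_i,\delta\alpha_i\rangle$ for every $\delta\alpha$, a relation familiar from the work of Kirk and Klassen [14]. Writing $W=\sum_{m\geq2}W_m$ in homogeneous parts, we find

$$\Lambda S_{CS}=\sum_{m\ge2}(m-1)W_m(\alpha).\tag{17}$$

The quantity called the on-shell action in [2,6] is $S_{CS}$, since the non-periodic $g_i$ used there makes $S_{int}$ vanish. Both actions are thus determined by $W$. From (10), (11) and (16) we also get $|W|\le C\kappa|\alpha|^2$, and Cauchy's inequality gives $|W_m|\le(C\kappa)^{m-1}|\alpha|^m$.

It remains to show that no solution has been missed. We use Uhlenbeck's theorem [15]: a connection on a three-ball with sufficiently small $\|F\|_{L^{3/2}}$ has a gauge in which

$$\operatorname{div}A=0,\qquad\|A\|_{L^3}\le C\|F\|_{L^{3/2}},\qquad\|A\|_{L^6}+\|\nabla A\|_{L^2}\le C\|F\|_{L^2}.$$

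The constants are independent of the radius, by scaling.

Any solution in the range (2) has $\|F\|_{L^{3/2}}\le C|\alpha|\ell^{2/3}$, which is small. Apply the theorem on balls of increasing radius. The gauge transformations are locally bounded in $W^{2,2}$, so a subsequence converges weakly. The limit is a Coulomb gauge on $\mathbb R^3$ with $\|A\|_{L^3}\le C|\alpha|\ell^{2/3}$, and it is smooth by elliptic regularity. In this gauge

$$A=P\big(J-\tfrac12[A,A]\big),$$

since the difference of the two sides is harmonic and lies in $L^3$.

Freeze the current $J$. The contraction argument gives a solution $A'$ of the same equation with $\|A'\|\le2C_0|\alpha|$. The Hardy–Littlewood–Sobolev inequality yields $\|w\|_{L^3}\le C\ell^{2/3}$, and also

$$\|A-A'\|_{L^3}\le C\big(\|A\|_{L^3}+\|A'\|_{L^3}\big)\|A-A'\|_{L^3}.$$

The prefactor is small, so $A=A'$. The holonomy along each core is therefore close to the identity, and its principal logarithm commutes with the base-point charge $\alpha_i$. Hence $J=J(\alpha,A)$, and uniqueness of the fixed point gives $A=A(\alpha)$.

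Finally, suppose a gauge transformation $v$ takes one solution $A=A(\alpha)$ to another, $A'=A(\alpha')$. Then $dv=vA'-Av$ has finite norm, and the Coulomb conditions give

$$\Delta v=\partial_\mu v\,A'_\mu-A_\mu\,\partial_\mu v .$$

By (9), $\|dv\|\le C\ell^{2/3}|\alpha|\,\|dv\|$. So $v$ is constant and $\alpha'=v^{-1}\alpha v$. This proves the bijection in (B). It also shows that the stabilizer of a solution is the common centralizer of the $\alpha_i$.

If the $\alpha_i$ commute, then $A=\sum\alpha_iP\omega_i$ is an Abelian solution, and

$$W=\tfrac12\sum_{i,j}L_{ij}\langle\alpha_i,\alpha_j\rangle\tag{18}$$

exactly. Here $L_{ij}$ are the linking numbers and $L_{ii}=f_i$. For general $\alpha$, (18) is the quadratic part of $W$, and the lowest consistency condition is $\sum_jL_{ij}[\alpha_i,\alpha_j]=0$. The requirement $L_{ij}=0$ for $i\neq j$ made in [6] ensures this for every orientation of the charges, but solutions exist without it.

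## IV. Topological interpretation

We begin with the invariance of the on-shell values. An isotopy of framed links extends to a compactly supported diffeomorphism matching the tube coordinates $(u,s/\ell_i)$, and this preserves $\operatorname{cs}$. Changing the profile $\psi$ in (7) also preserves it.

Raising $f_i$ by one, with the exterior connection fixed, adds $\alpha_i(1-\psi)\,ds/\ell_i$ to (7). This changes $\operatorname{cs}$ by

$$|\alpha_i|^2\int_0^1(1-\psi)\,d\psi=\tfrac12|\alpha_i|^2 .$$

Gauge transformations between our decaying connections change $\operatorname{cs}$ by multiples of $8\pi^2$. So $\operatorname{cs}-\frac12\sum f_i|\alpha_i|^2$ depends, modulo $8\pi^2$, only on the link type and the representation.

The ambiguity disappears in the range (2). Indeed $|f_i|=|\oint_{\gamma_i}P\omega_i|\le C\kappa$, so both terms are at most $C\kappa|\alpha|^2$, which is small. Furthermore, $\beta_i-f_i\alpha_i$ is the principal logarithm of the holonomy of the preferred longitude. Therefore

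$$W^0=W-\tfrac12\sum_if_i\langle\alpha_i,\alpha_i\rangle$$

has on-shell values that depend only on the link type and the representation. A superscript $0$ will denote the removal of the framing term from $S$ and $S_{CS}$ as well.

The exponent in (B) is optimal already for $SU(2)$ and $n=1$. For a knot, $\mathcal O$ is a single orbit, so (B) allows only the Abelian solution. The torus knot $T(q,q+1)$ can be tied with $\ell\le Cq^{3/2}$ [16], and its Alexander polynomial has the simple root $e^{2\pi i/q(q+1)}$. By the theorem of Frohman and Klassen [17], if $e^{2i\phi}$ is a simple root, the Abelian representation with meridian eigenvalues $e^{\pm i\phi}$ is a limit of irreducible ones. Irreducible solutions therefore occur with $|\alpha|$ arbitrarily close to

$$\frac{2\pi}{q(q+1)}\le C\ell^{-4/3}.$$

Thus (B) fails beyond a constant multiple of the range (2), and its proof is complete.

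We turn to (C), and recall the facts we need from [4]. Let $\pi$ be the link group, $\pi_m$ its lower central series, and $\mathfrak m_j$ meridians with linking number $+1$. Modulo $\pi_{m+1}$, the preferred longitude $\mathfrak l_i$ is a word in the meridians. If all Milnor invariants of length at most $m$ vanish, the substitution $\mathfrak m_j\mapsto1+X_j$ turns this word into $1+\lambda_i^{(m)}(X)$ plus terms of higher degree, where

$$\lambda_i^{(m)}(X)=\sum\bar\mu(j_1\dots j_m\,i)\,X_{j_1}\cdots X_{j_m}.$$

This is a Lie polynomial, and the integers $\bar\mu$ are cyclically symmetric. We compose paths from left to right, so that the holonomy $h$ is multiplicative.

Assume that the invariants of length at most $k$ vanish, which is no condition for $k=1$. We claim that

$$\beta_i=f_i\alpha_i+\lambda_i^{(k)}(\alpha)+O(|\alpha|^{k+1}),\qquad Z=O(|\alpha|^{k+1}).\tag{19}$$

Suppose $Z=O(|\alpha|^{m+1})$ for some $m\le k$. This holds for $m=1$. Replace $\alpha$ by $t\alpha$ and work modulo $t^{m+1}$. By (14), $R$ vanishes to this order, so the truncated connection is flat outside the tubes and has the form (7) inside. Its holonomy is a homomorphism

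$$\rho:\pi\to1+tM_N(\mathbb C)[t]/(t^{m+1}),$$

which kills $\pi_{m+1}$ and satisfies $\rho(\mathfrak m_j)=1+t\alpha_j+O(t^2)$. Consequently

$$\rho(\mathfrak l_i)=1+t^m\lambda_i^{(m)}(\alpha).$$

This element is central in the target group. By (7) it is also conjugate to $\exp(\beta_i-f_it\alpha_i)$. Hence $\beta_i=f_i\alpha_i+\lambda_i^{(m)}(\alpha)+O(|\alpha|^{m+1})$. If $m<k$, then $\lambda_i^{(m)}=0$, so $Z=O(|\alpha|^{m+2})$ and the induction continues. At $m=k$ we reach (19).

Now define

$$\mathcal M(\alpha)=\sum\bar\mu(i_1\dots i_{k+1})\operatorname{Tr}(\alpha_{i_1}\cdots\alpha_{i_{k+1}})=-\tfrac12\sum_i\langle\lambda_i^{(k)}(\alpha),\alpha_i\rangle .$$

Inserting (19) in (16) and integrating along rays gives

$$W^0=-\frac2{k+1}\,\mathcal M(\alpha)+O(|\alpha|^{k+2}).\tag{20}$$

By (6), (14) and (15), $\operatorname{cs}(A)=\sum\langle\alpha_i,\beta_i\rangle-W+O(|\alpha|Z)$. Together with (13), this yields

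$$\operatorname{cs}(\tilde A)=\tfrac12\sum_if_i|\alpha_i|^2-\frac{2k}{k+1}\,\mathcal M(\alpha)+O(|\alpha|^{k+2}).$$

Setting $\alpha=\Lambda I/2$ and $k=p+1$ and comparing with (1) proves (3). The result is independent of the tubes, so it is also the thin-tube limit of this coefficient.

For $SU(2)$ with $I_i=T^i$, formula (3) gives $S^{(1)}=\frac12\bar\mu(123)$. At second order, the Dynkin identity $\lambda^{(3)}_l=\frac13\sum\bar\mu(ijkl)[[I_i,I_j],I_k]$ gives

$$S^{(2)}=\frac1{32}\sum_{i,j,k,l}\bar\mu(ijkl)\,(\vec I_i\times\vec I_j)\cdot(\vec I_k\times\vec I_l).$$

For any four-component Brunnian link, only invariants with distinct indices survive, and

$$S^{(2)}=\tfrac38\Big[\bar\mu(1234)\,(\vec I_1\times\vec I_2)\cdot(\vec I_3\times\vec I_4)+\bar\mu(1324)\,(\vec I_1\times\vec I_3)\cdot(\vec I_2\times\vec I_4)\Big].$$

For two components with zero linking number, the relation $\bar\mu(1212)=-2\bar\mu(1122)$ gives

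$$S^{(2)}=-\tfrac3{16}\,\bar\mu(1122)\,|\vec I_1\times\vec I_2|^2 .$$

The Whitehead link has $\bar\mu(1122)=\pm1$, so this confirms the proposal of [6].

These coefficients are attained by exact solutions. The extrema of $W^0$ on the compact manifold $\mathcal O$ are critical points. By (B) and (20), for small $\Lambda>0$,

$$\max_{\text{all solutions}}S^0=\frac{\Lambda^k}{2^k(k+1)}\max_I\mathcal M(I)+O(\Lambda^{k+1}),\tag{21}$$

where each $I_i$ ranges over the orbit of $K_i$. The same holds for the minima. By (17), every solution has $S^0_{CS}=-kS^0+O(\Lambda^{k+1})$.

No invariant is lost in the traces when $k+1\le2N$. To see this, suppose that $\mathcal M$ vanishes identically on $\mathfrak{su}(N)^n$. Its gradients are multiples of the $\lambda_i^{(k)}$, so these vanish too. For $k=1$ this forces all linking numbers to vanish. For $k\ge2$, a Lie polynomial is unaffected by adding scalars to its arguments, so $\lambda_i^{(k)}$ is an identity of $M_N(\mathbb C)$. That algebra has no nonzero identity of degree less than $2N$ [18], and hence every $\bar\mu$ of length $k+1$ vanishes.

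Finally we prove (D). Let $\Gamma$ be the graph with one vertex for each component and an edge $ij$ whenever $i\neq j$ and $L_{ij}\ne0$. Xie and Zhang use this graph in their study of representations with traceless meridians [19], whereas here the meridians are close to the identity.

For $SU(2)$ write $\alpha_i=ta_ie_i$, with $t=\Lambda/2$, $a_i=|K_i|>0$ and $e_i\in S^2$. Then

$$V_t:=t^{-2}W^0=\sum_{i<j}L_{ij}a_ia_j\,e_i\cdot e_j+O(t)$$

in every $C^j$ norm, uniformly for $a$ in compact sets. We fix $e_1=e$ by a rotation. The $2^{n-1}$ collinear configurations $e_i=\sigma_ie$, with $\sigma_i=\pm1$, are always critical, and $V_t=V_0$ on them by (18). The non-Abelian solutions are the remaining critical points.

Near a collinear point, let $z_i$ be the component of $\sigma_ie_i$ orthogonal to $e$, so that $z_1=0$. The quadratic part of $V_0$ is

$$-\tfrac12\sum_{i<j}L_{ij}a_ia_j\sigma_i\sigma_j\,|z_i-z_j|^2.\tag{22}$$

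*Suppose $\Gamma$ is disconnected.* Let $v_*$ be the least collinear value, and fix $v'>v_*$ with no collinear value in $(v_*,v']$. Start at a collinear point of value $v_*$. Rotate by $\pi$, about an axis orthogonal to $e$, all the vectors in a connected component of $\Gamma$ not containing vertex 1. This path ends at a different collinear point. Along it $V_0=v_*$, so $V_t<v'$ for small $t$.

If all critical points were collinear, the minimum of $V_t$ would be $v_*$, attained on a finite set, and there would be no critical value in $(v_*,v']$. Gradient flow would push the path, with its endpoints fixed, into arbitrarily small neighborhoods of this finite set. That is impossible for a path joining two different points of the set. A non-Abelian solution therefore exists.

*Suppose $\Gamma$ is connected.* Number the vertices so that each $i>1$ has an earlier neighbor, and let $\nu(i)$ be its first neighbor. Take $a_i=\tau^i$. After division by $a_ia_{\nu(i)}$, the critical point equations for $i>1$ read

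$$e_i\times\big(L_{i\nu(i)}e_{\nu(i)}+O(\tau)+O_\tau(t)\big)=0 .$$

The unperturbed system is triangular and has exactly $2^{n-1}$ solutions, all transverse. For small $\tau$, and then small $t$, the perturbed system has the same number, and the collinear points account for all of them. These charges admit no non-Abelian solution at weak coupling.

*Suppose $\Gamma$ is a tree.* The critical points of $V_0$ satisfy $\sum_jL_{ij}a_ia_j\,e_i\times e_j=0$. Removing leaves one at a time gives $e_i\times e_j=0$ on every edge. The form (22) is diagonal and nondegenerate in the edge variables $z_i-z_j$. So for small $t$, uniformly on compact sets of charges, all critical points of $V_t$ are collinear.

*Suppose $\Gamma$ is connected and contains a cycle.* A numbering as above defines a spanning tree $T$ with edges $i\,\nu(i)$. For $a_i=\tau^i$, the variable $y_i=z_i-z_{\nu(i)}$ has weight $\tau^{i+\nu(i)}$ in (22). For an edge $ij\notin T$, the difference $z_i-z_j$ is a signed sum of variables $y_v$ with $v+\nu(v)<i+j$. After the $y_v$ are rescaled, these edges contribute only $O(\tau)$. For small $\tau$, the Morse index of the collinear point $\sigma$ is therefore

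$$\sum_{ij\in T}\big(1+\sigma_i\sigma_j\operatorname{sgn}L_{ij}\big).$$

Distinct trees give distinct functions of $\sigma$, since the monomials $\sigma_i\sigma_j$ are linearly independent.

Two distinct trees do occur. Numbering a cycle $v_1,\dots,v_m$ first excludes the edge $v_{m-1}v_m$, while numbering that edge first includes it. So there are charges $a,a'$ and a collinear point whose indices at $a$ and $a'$ differ, both for $V_0$ and for $V_t$ with $t$ small.

If all critical points were collinear along the segment from $a$ to $a'$, this point would remain uniformly isolated. Its critical groups would then be constant along the segment [20], contradicting the change of index. Hence, for every small $t$, some charges on this fixed segment admit a non-Abelian solution. This completes the proof of (D).

## V. Conclusions

At weak coupling, the CSW model of any link reduces exactly to a finite-dimensional variational problem. The Biot–Savart series converges and produces every solution in a range whose dependence on the length of the thick link is optimal. The second-order invariant studied in [6] is the case $p=2$ of (3). Equation (21) shows that, for sufficiently large $N$ and suitable charges, the length of the first non-vanishing Milnor invariant fixes the power of $\Lambda$ in the extreme actions of exact solutions.

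Some limits of these results should be stated. We defined the coefficients by regularizing the recursion on tubes, and we have not checked the unregularized line integrals of [6] term by term. Beyond the first non-vanishing order, we claim invariance for the on-shell values of $W^0$, and not for its individual Taylor coefficients. The torus knots show that the range of (B) is sharp, but they do not locate the singularities of the series. Finding those singularities, and continuing $W$ to the solutions that appear beyond the range (2), remain open problems.

## References

[1] E. Witten, Commun. Math. Phys. **121**, 351 (1989).

[2] L. Leal, Phys. Rev. D **66**, 125007 (2002), hep-th/0204139.

[3] S. K. Wong, Nuovo Cimento A **65**, 689 (1970).

[4] J. Milnor, "Isotopy of links," in *Algebraic Geometry and Topology* (Princeton, 1957), p. 280.

[5] R. Díaz and L. Leal, "Invariants from classical field theory," arXiv:0705.1017.

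[6] M. Anda, E. Fuenmayor, L. Leal and E. Contreras, "The four-components link invariant in the framework of topological field theories," arXiv:2405.20437.

[7] L. Rozansky, "Reshetikhin's formula for the Jones polynomial of a link: Feynman diagrams and Milnor's linking numbers," hep-th/9403020, Conjecture 3.1.

[8] L. Rozansky, "A contribution of the trivial connection to the Jones polynomial and Witten's invariant of 3d manifolds II," hep-th/9403021, Proposition A2.1.

[9] N. Habegger and G. Masbaum, Topology **39**, 1253 (2000).

[10] R. Koytcheff and I. Volić, "Milnor invariants of string links, trivalent trees, and configuration space integrals," arXiv:1511.02768.

[11] T. Nicosanti, P. Putrov and J. Quenta-Raygada, "Link invariants in nilpotent group gauge theories," arXiv:2611.18237.

[12] G. Buck and J. Simon, Topology Appl. **91**, 245 (1999).

[13] N. J. Kalton and I. E. Verbitsky, Trans. Amer. Math. Soc. **351**, 3441 (1999).

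[14] P. Kirk and E. Klassen, Commun. Math. Phys. **153**, 521 (1993).

[15] K. Uhlenbeck, Commun. Math. Phys. **83**, 31 (1982).

[16] J. Cantarella, R. B. Kusner and J. M. Sullivan, Nature **392**, 237 (1998).

[17] C. Frohman and E. Klassen, Comment. Math. Helv. **66**, 340 (1991).

[18] S. A. Amitsur and J. Levitzki, Proc. Amer. Math. Soc. **1**, 449 (1950).

[19] Y. Xie and B. Zhang, "On meridian-traceless SU(2)-representations of link groups," arXiv:2104.04839.

[20] K.-C. Chang, *Infinite Dimensional Morse Theory and Multiple Solution Problems* (Birkhäuser, 1993), Chapter I, Section 5.
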